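\documentclass[11pt,reqno]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{booktabs,mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{case}{Case}[theorem]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title[Maximal cliques in $c$-closed graphs]{Many maximal cliques in graphs of bounded closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fox, Roughgarden, Seshadhri, Wei, and Wein introduced $c$-closed graphs, those in which nonadjacent vertices have fewer than $c$ common neighbors. For fixed $c\ge2$ they placed the largest number of maximal cliques in such a graph on $n$ vertices between constant multiples of $n^{3/2}$ and $n^{2-2^{1-c}}$, and asked for the true dependence on $n$.

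We show that $n^{3/2}$ is the correct order only when $c=2$. For every $c\ge3$ we construct $c$-closed graphs with $\Omega(n^{8/5})$ maximal cliques, and for every $c\ge7$ we obtain $\Omega(n^{7/4})$. The second construction is optimal for triangles: when $c\ge7$, the largest number of maximal cliques of size three is $\Theta(n^{7/4})$. In particular, this determines the order of magnitude in their problem for $K_4$-free graphs and all $c\ge7$.
\end{abstract}

\maketitle

\section{Introduction}

A graph can have exponentially many maximal cliques, and Moon and Moser found the exact rate of growth. We write $m(G)$ for the number of cliques of $G$ that are maximal under inclusion.

\begin{theorem}[Moon and Moser \cite{MM}]
If $G$ has $n$ vertices then $m(G)\le 3^{n/3}$. When $3$ divides $n$, equality holds for the complete multipartite graph with parts of size $3$.
\end{theorem}

In the extremal graph, nonadjacent vertices have almost every vertex as a common neighbor. A graph is \emph{$c$-closed} if any two distinct nonadjacent vertices have at most $c-1$ common neighbors. Fox, Roughgarden, Seshadhri, Wei, and Wein proposed this condition as a deterministic model of social networks, and showed that it leaves only polynomially many maximal cliques. Let $m(n,c)$ be the largest value of $m(G)$ over $c$-closed graphs on $n$ vertices.

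\begin{theorem}[Fox, Roughgarden, Seshadhri, Wei, and Wein \cite{FRSWW}]\label{thm:FRSWW}
For fixed $c\ge2$,
\[
	m(n,c)=\Omega(n^{3/2}) \qquad\text{and}\qquad m(n,c)=O\big(n^{2-2^{1-c}}\big).
\]
\end{theorem}

The two bounds agree for $c=2$, a case treated earlier by Eschen, Ho\`ang, Spinrad, and Sritharan \cite{EHSS}. Determining the dependence on $n$ for larger $c$ is posed as an open problem in \cite{FRSWW}. To our knowledge the exponent $3/2$ in the lower bound has not been improved for any $c$, so that it was possible that $m(n,c)=\Theta(n^{3/2})$ for every fixed $c\ge2$.

There is a natural barrier at this exponent. If \emph{all} pairs of vertices have boundedly many common neighbors, then the graph has $O(n^{3/2})$ edges and each lies in boundedly many cliques. A better construction must give adjacent pairs many common neighbors while giving every nonadjacent pair only a few.

In this paper we construct such graphs. We prove that
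\[
	m(n,c)=\Omega(n^{8/5})\quad\text{for } c\ge3,
	\qquad\qquad
	m(n,c)=\Omega(n^{7/4})\quad\text{for } c\ge7.
\]
Thus $m(n,c)=\Theta(n^{3/2})$ only for $c=2$. For $c\ge 7$ we also prove that $7/4$ is the exact exponent for maximal cliques of size three, and for all maximal cliques in $K_4$-free graphs. We do not determine the exponent of $m(n,c)$ itself for $c\ge3$.

We use vertex weights adapted from those Kirsch and Radcliffe \cite{KR} used for graphs of bounded degree and clique number. They weight each vertex by the number of $K_t$'s containing it, bound that weight by applying an extremal theorem to its neighborhood, and average. The resulting bound is attained by a graph in which every neighborhood is extremal at once. In their setting the extremal neighborhoods are Tur\'an graphs. In ours they resemble incidence graphs of projective planes, and the main task is to fit one around every vertex using as few vertices as possible.

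Section~\ref{sec:prelim} sets up the vertex weights, and Section~\ref{sec:upper} uses them to bound the number of maximal cliques of each size. Section~\ref{sec:graph} defines the lower bound graphs and counts common neighbors in them. We treat $c\ge7$ in Section~\ref{sec:seven} and the smaller values of $c$ in Section~\ref{sec:other}. Section~\ref{sec:open} lists what is left open.

\section{Definitions and preliminaries}\label{sec:prelim}

All graphs are finite and simple. Throughout, $c\ge2$ and $t\ge1$ are fixed integers, and implicit constants may depend on them. We will use without comment that induced subgraphs of $c$-closed graphs are $c$-closed, that adding isolated vertices preserves being $c$-closed, and that a $c$-closed graph is $(c+1)$-closed.

\begin{definition}
We write $m_t(G)$ for the number of maximal cliques of $G$ with exactly $t$ vertices, and $m_t(n,c)$ for the largest value of $m_t(G)$ over $c$-closed graphs on $n$ vertices. The \emph{$t$-weight} of a vertex $v$, written $m_t(v)$, is the number of maximal cliques of size $t$ that contain $v$.
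\end{definition}

Each maximal clique of size $t$ contributes to $t$ weights, so
\begin{equation}\label{eq:average}
	t\,m_t(G)=\sum_{v\in V(G)}m_t(v).
\end{equation}
The weight of $v$ depends only on part of its neighborhood.

\begin{definition}
For $t\ge2$, let $N_t(v)$ be the subgraph induced by those neighbors of $v$ that lie together with $v$ in a maximal clique of size $t$. Let $d_t(v)$ be its number of vertices.
\end{definition}

\begin{lemma}\label{lem:local}
For $t\ge2$ we have $m_t(v)\le m_{t-1}(N_t(v))$. Moreover, every vertex of $N_t(v)$ lies in a maximal clique of $N_t(v)$ of size $t-1$.
\end{lemma}

\begin{proof}
Let $Q$ be a maximal clique of size $t$ containing $v$. Then $Q\setminus\{v\}$ is a clique of $N_t(v)$. It is maximal there, because a vertex of $N_t(v)$ extending it would also extend $Q$. Different choices of $Q$ give different cliques, and by definition these cliques cover $N_t(v)$.
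\end{proof}

The second assertion keeps $N_t(v)$ far from complete, as the next lemma shows.

\begin{lemma}\label{lem:nonedges}
Let $H$ be a $c$-closed graph on $d\ge2\max(c,t)$ vertices in which every vertex lies in a maximal clique of size less than $t$. Then $H$ has at least $d^2/(8c)$ nonadjacent pairs.
\end{lemma}

\begin{proof}
Two nonadjacent vertices, each with at most $(d-c)/2$ non-neighbors, would have at least $c$ common neighbors. Hence the vertices with at most $(d-c)/2$ non-neighbors form a clique, possibly empty. Extend it to a maximal clique $K$.

We claim that $d-|K|\ge d/c$. If $|K|<t$ then $d-|K|\ge d/2\ge d/c$. Suppose that $|K|\ge t$. No maximal clique of size less than $t$ is contained in $K$, so every vertex of $K$ has a neighbor outside $K$. On the other hand, a vertex $y\notin K$ has a non-neighbor $x\in K$, and all neighbors of $y$ in $K$ are adjacent to $x$. So $y$ has at most $c-1$ neighbors in $K$. Therefore $|K|\le(c-1)(d-|K|)$, which gives the claim.

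Every vertex outside $K$ has more than $(d-c)/2\ge d/4$ non-neighbors. The number of nonadjacent pairs is thus at least $\frac12\cdot\frac dc\cdot\frac d4$.
\end{proof}

\section{Bounds on $m_t(n,c)$}\label{sec:upper}

The upper bound in Theorem~\ref{thm:FRSWW} is proved by passing to neighborhoods and using induction on $c$. We use induction on the clique size instead, which gives the same sequence of exponents with $t$ in place of $c$. First we show that $d_t(v)$ is $O(\sqrt n)$ on average.

\begin{lemma}\label{lem:squares}
If $t\ge2$ and $G$ is a $c$-closed graph on $n$ vertices, then $\sum_v d_t(v)^2=O(n^2)$.
\end{lemma}

\begin{proof}
Put $D=2\max(c,t)$. If $d_t(v)\ge D$, then by Lemmas~\ref{lem:local} and~\ref{lem:nonedges} the graph $N_t(v)$ has at least $d_t(v)^2/(8c)$ nonadjacent pairs. A nonadjacent pair of $G$ lies in at most $c-1$ of the graphs $N_t(v)$. Hence
\[
	\sum_v d_t(v)^2\le D^2n+8c(c-1)\binom n2. \qedhere
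\]
\end{proof}

\begin{theorem}\label{thm:upper}
For fixed $c\ge2$ and $t\ge1$ we have $m_t(n,c)=O\big(n^{2-2^{1-t}}\big)$.
\end{theorem}

\begin{proof}
For $t=1$ we have $m_1(n,c)\le n$. Let $t\ge2$, put $\beta=2-2^{2-t}$, and suppose that $m_{t-1}(d,c)\le Cd^{\beta}$ for all $d$. Let $G$ be $c$-closed with $n$ vertices. By \eqref{eq:average}, Lemma~\ref{lem:local}, and H\"older's inequality,
\[
	t\,m_t(G)\le C\sum_v d_t(v)^{\beta}
	\le Cn^{1-\beta/2}\Big(\sum_v d_t(v)^2\Big)^{\beta/2}.
\]
By Lemma~\ref{lem:squares} this is $O(n^{1+\beta/2})$, and $1+\beta/2=2-2^{1-t}$.
\end{proof}

For $t=3$ the proof tells us what to look for. A typical vertex should have about $n^{1/2}$ neighbors spanning about $n^{3/4}$ edges. These are the proportions of the incidence graph of a projective plane of order about $n^{1/4}$.

\section{The lower bound graphs}\label{sec:graph}

Our graphs are defined by systems of equations over a finite field, in the general manner studied by Lazebnik and Woldar \cite{LW}. Passing to a quotient, which saves vertices at the price of more common neighbors, is a device we take from F\"uredi \cite{F}. Complexes whose vertex links are affine or projective planes are familiar from the theory of buildings and of high-dimensional expanders; see for instance Kaufman and Oppenheim \cite{KO}. No results from these papers are needed below.

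Let $q\ge3$ be a prime power. Let $T$ be the set of points $x=[x_0:x_1:x_2]$ of the projective plane over $\F_q$ with all three coordinates nonzero, so that $|T|=(q-1)^2$. Subscripts are read modulo $3$. For $x,y\in T$ define $f(x,y)\in\F_q^3$ by
\[
	f_s(x,y)=\frac{x_{s+1}}{x_s}\cdot\frac{y_{s+2}}{y_s}\qquad(s=0,1,2).
\]
This does not depend on the representatives chosen for $x$ and $y$. Given representatives of $x,y,z\in T$, we also set
\[
	g(x,y,z)=\sum_{s=0}^2x_{s+1}y_{s+2}z_s=x_1y_2z_0+x_2y_0z_1+x_0y_1z_2 .
\]
The construction rests on the following identity. It says that three equations, which one would expect to be independent, are all equivalent to the single equation $g=0$.

\begin{lemma}\label{lem:identity}
For all $x,y,z\in T$ and each $s$,
\[
	f_s(x,y)+f_s(y,z)+f_s(z,x)=\frac{g(x,y,z)}{x_sy_sz_s}.
\]
\end{lemma}

\begin{proof}
Multiplying the left side by $x_sy_sz_s$ gives
\[
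	x_{s+1}y_{s+2}z_s+x_sy_{s+1}z_{s+2}+x_{s+2}y_sz_{s+1}.
\]
These are the terms of $g$ with indices $s$, $s+2$, and $s+1$.
\end{proof}

\begin{definition}
Let $L$ be a subspace of $\F_q^3$. The \emph{lower bound graph} $G(q,L)$ has vertex set
\[
	\Z_3\times T\times(\F_q^3/L).
\]
Its $i$th \emph{part} consists of the vertices with first coordinate $i$. There are no edges within a part, and
\[
	(i,x,a)\text{ is adjacent to }(i+1,y,b)
	\quad\text{if and only if}\quad
	b-a\equiv f(x,y)\pmod L .
\]
We use the two subspaces
\[
	L_0=\{0\}\qquad\text{and}\qquad L_1=\{(\lambda,\lambda,\lambda):\lambda\in\F_q\},
\]
and we set $r_0=1$ and $r_1=3$.
\end{definition}

\begin{observation}\label{obs:basic}
The graph $G(q,L_j)$ has $3(q-1)^2q^{3-j}$ vertices. It is tripartite, so each of its triangles is a maximal clique. A neighbor of a given vertex is determined by its part and its coordinate in $T$.
\end{observation}

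Every vertex has degree $2(q-1)^2$. We first check that every vertex has weight of order at least $q^3$.

\begin{lemma}\label{lem:weight}
Every vertex $v$ of $G(q,L)$ has $m_3(v)\ge(q-1)^2(q-2)$.
\end{lemma}

\begin{proof}
Let $v=(i,x,a)$ and choose any $y\in T$. The equation $g(x,y,z)=0$ defines a projective line in the variable $z$, and its three coefficients are nonzero. Exactly three of the $q+1$ points on this line have a zero coordinate, so $q-2$ of them lie in $T$. For each such $z$, Lemma~\ref{lem:identity} gives $f(x,y)+f(y,z)+f(z,x)=0$. Therefore
\[
	(i,x,a),\qquad \big(i+1,\,y,\,a+f(x,y)\big),\qquad \big(i+2,\,z,\,a+f(x,y)+f(y,z)\big)
\]
form a triangle. Distinct pairs $(y,z)$ give distinct triangles.
\end{proof}

It remains to count the common neighbors of nonadjacent vertices. We begin with two vertices in one part.

\begin{lemma}\label{lem:same}
For $j\in\{0,1\}$, two distinct vertices in the same part of $G(q,L_j)$ have at most $r_j$ common neighbors in each of the other two parts.
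\end{lemma}

\begin{proof}
Let $S=\{u\in\F_q^3:u_0u_1u_2=1\}$. Each of the maps
\[
	\rho^+(x)=(x_{s+1}/x_s)_{s}\qquad\text{and}\qquad\rho^-(x)=(x_{s+2}/x_s)_{s}
\]
is a bijection from $T$ to $S$, and $f(x,y)$ is the coordinatewise product of $\rho^+(x)$ and $\rho^-(y)$. Any two coordinates of a point of $S$ determine the third.

Let the two vertices be $(i,x,a)$ and $(i,x',a')$. A common neighbor $(i+1,y,b)$ satisfies
\[
	f(x,y)-f(x',y)\equiv a'-a\pmod{L_j}.
\]
If $x=x'$ this forces $a=a'$, which is excluded. So we may assume $x\ne x'$. Then the vector $\alpha=\rho^+(x)-\rho^+(x')$ has at least two nonzero coordinates. Fix a representative $e\in\F_q^3$ of $a'-a$ and put $u=\rho^-(y)$. The congruence says that for some $\lambda\in\F_q$, with $\lambda=0$ when $j=0$,
\begin{equation}\label{eq:same}
	\alpha_su_s=e_s+\lambda\qquad(s=0,1,2).
\end{equation}
Given $\lambda$, these equations determine at least two coordinates of $u$. They therefore determine $y$, and with it the common neighbor. This proves the bound for $j=0$.

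For $j=1$, multiplying the three equations in \eqref{eq:same} gives
\[
	(e_0+\lambda)(e_1+\lambda)(e_2+\lambda)=\alpha_0\alpha_1\alpha_2 .
\]
This is a monic cubic equation in $\lambda$ whose coefficients do not depend on $y$, so there are at most three possibilities for $\lambda$.

A common neighbor $(i-1,y,b)$ satisfies $f(y,x)-f(y,x')\equiv a-a'\pmod{L_j}$. The same argument applies with $\rho^+$ and $\rho^-$ interchanged.
\end{proof}

Next we take two vertices in different parts. This is where adjacent and nonadjacent pairs behave differently.

\begin{lemma}\label{lem:different}
For $j\in\{0,1\}$, two nonadjacent vertices in different parts of $G(q,L_j)$ have at most $r_j$ common neighbors.
\end{lemma}

\begin{proof}
We may write the two vertices as $(i,x,a)$ and $(i+1,y,b)$. Fix representatives of $x$ and $y$, and a representative $\delta\in\F_q^3$ of the coset $f(x,y)+a-b$. Since the vertices are not adjacent, $\delta\notin L_j$.

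A common neighbor has the form $(i+2,z,w)$, where $w-b\equiv f(y,z)$ and $a-w\equiv f(z,x)$. Adding these congruences gives
\[
	f(x,y)+f(y,z)+f(z,x)\equiv\delta\pmod{L_j}.
\]
Choose a representative of $z$ and write $g=g(x,y,z)$. By Lemma~\ref{lem:identity} there is some $\lambda\in\F_q$, with $\lambda=0$ when $j=0$, such that
\[
	\frac{g}{x_sy_sz_s}=\delta_s+\lambda\qquad(s=0,1,2).
\]
If $g=0$ then $\delta\in L_j$, a contradiction. Thus $g$ and all the $\delta_s+\lambda$ are nonzero, and
\begin{equation}\label{eq:z}
	z_s=\frac{g}{x_sy_s(\delta_s+\lambda)}\qquad(s=0,1,2).
\end{equation}
The factor $g$ is common to the three coordinates. Hence $\lambda$ determines the projective point $z$, and with it the common neighbor. This proves the bound for $j=0$.

For $j=1$, substitute \eqref{eq:z} into $g=\sum_sx_{s+1}y_{s+2}z_s$ and divide by $g$ to obtain
\[
	1=\sum_{s=0}^2\frac{f_s(x,y)}{\delta_s+\lambda}.
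\]
Clearing denominators gives
\[
	\prod_{s=0}^2(\delta_s+\lambda)-\sum_{s=0}^2f_s(x,y)(\delta_{s+1}+\lambda)(\delta_{s+2}+\lambda)=0 .
\]
This is a monic cubic equation in $\lambda$ whose coefficients do not depend on $z$, so again there are at most three possibilities.
\end{proof}

\begin{lemma}\label{lem:closed}
The graph $G(q,L_0)$ is $3$-closed, and the graph $G(q,L_1)$ is $7$-closed. For $j\in\{0,1\}$,
\[
	m_3(G(q,L_j))\ge q^{3-j}(q-1)^4(q-2).
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:same} and~\ref{lem:different}, two nonadjacent vertices of $G(q,L_j)$ have at most $2r_j$ common neighbors. The lower bound on $m_3$ follows from \eqref{eq:average}, Observation~\ref{obs:basic}, and Lemma~\ref{lem:weight}.
\end{proof}

\section{Computing the order of $m_3(n,c)$ for $c\ge7$}\label{sec:seven}

The graph $G(q,L_1)$ has about $3q^4$ vertices, each of weight at least about $q^3$. Up to a constant factor, every vertex therefore reaches the largest average weight that Theorem~\ref{thm:upper} allows.

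\begin{theorem}\label{thm:seven}
For every fixed $c\ge7$,
\[
	m_3(n,c)=\Theta(n^{7/4}),
\]
and in particular $m(n,c)=\Omega(n^{7/4})$. The largest number of maximal cliques in a $K_4$-free $c$-closed graph on $n$ vertices is also $\Theta(n^{7/4})$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:upper} gives $m_3(n,c)=O(n^{7/4})$. If $G$ is $K_4$-free and $c$-closed, it also gives
\[
	m(G)=m_1(G)+m_2(G)+m_3(G)=O(n+n^{3/2}+n^{7/4}).
\]

For the lower bounds let $n$ be large. By Bertrand's postulate there is a prime $q\ge3$ with
\[
	\tfrac12(n/3)^{1/4}\le q\le(n/3)^{1/4}.
\]
The graph $G(q,L_1)$ has $3q^2(q-1)^2\le n$ vertices, and we add isolated vertices to bring the total to $n$. The resulting graph is $K_4$-free. By Lemma~\ref{lem:closed} it is $7$-closed and has at least
\[
	q^2(q-1)^4(q-2)=\Omega(n^{7/4})
\]
maximal cliques of size three.
\end{proof}

\section{Other Values of $c$}\label{sec:other}

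Without the quotient we use $q$ times as many vertices, but the graph is $3$-closed. This is still enough to pass the exponent $3/2$.

\begin{theorem}\label{thm:three}
For every fixed $c\ge3$ we have $m(n,c)\ge m_3(n,c)=\Omega(n^{8/5})$. Consequently, for fixed $c\ge2$, we have $m(n,c)=\Theta(n^{3/2})$ if and only if $c=2$.
\end{theorem}

\begin{proof}
For large $n$ choose a prime $q\ge3$ with $\frac12(n/3)^{1/5}\le q\le(n/3)^{1/5}$. The graph $G(q,L_0)$ has $3q^3(q-1)^2\le n$ vertices. By Lemma~\ref{lem:closed} it is $3$-closed and has at least $q^3(q-1)^4(q-2)=\Omega(n^{8/5})$ maximal cliques of size three. Adding isolated vertices proves the first assertion. The case $c=2$ of the second is given by Theorem~\ref{thm:FRSWW}.
\end{proof}

A graph is $2$-closed exactly when it has no induced $C_4$ and no induced $K_4-e$. The graphs just used violate only the second of these conditions.

\begin{observation}
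The graph $G(q,L_0)$ has no induced $C_4$. Indeed, opposite vertices of an induced $4$-cycle are nonadjacent and have two common neighbors, so by Lemma~\ref{lem:different} they lie in the same part. The cycle then alternates between two parts, contrary to Lemma~\ref{lem:same}.
\end{observation}

\section{Open Problems}\label{sec:open}

The table gives the exponents of $n$ in the bounds now available. The first row and the last column come from Theorem~\ref{thm:FRSWW}. The other entries come from Theorems~\ref{thm:upper}, \ref{thm:seven}, and~\ref{thm:three}.

\medskip
\begin{center}
\begin{tabular}{lcccc}\toprule
 & \multicolumn{2}{c}{$m_3(n,c)$} & \multicolumn{2}{c}{$m(n,c)$}\\ \cmidrule(lr){2-3}\cmidrule(lr){4-5}
 & lower & upper & lower & upper\\ \midrule
$c=2$ & & $3/2$ & $3/2$ & $3/2$\\
$3\le c\le6$ & $8/5$ & $7/4$ & $8/5$ & $2-2^{1-c}$\\
$c\ge7$ & $7/4$ & $7/4$ & $7/4$ & $2-2^{1-c}$\\ \bottomrule
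\end{tabular}
\end{center}
\medskip

The threshold $c=7$ comes from the cubic in Lemma~\ref{lem:same}, which allows three common neighbors in each of two parts. We do not know the least $c$ for which $m_3(n,c)=\Theta(n^{7/4})$. If it is $3$, then the upper bound of Theorem~\ref{thm:FRSWW} is sharp for $c=3$.

By Theorem~\ref{thm:upper}, any exponent above $7/4$ must come from maximal cliques with at least four vertices. For cliques of size four the same reasoning suggests looking for a graph on about $q^8$ vertices in which every neighborhood resembles $G(q,L_1)$. We have not found an analogue of Lemma~\ref{lem:identity} that produces one.

\begin{question}
Is it true that for every $t\ge4$ there is a $c$ such that $m_t(n,c)=\Theta\big(n^{2-2^{1-t}}\big)$?
\end{question}

A positive answer would show that no exponent smaller than $2$ bounds $m(n,c)$ for all fixed $c$.

\end{document}
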